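\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^3}

\title{\scshape A Small Construction related to the\\ Polynomial Sphere Recognition Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmesin and Lichev found a simply connected $2$-complex that embeds in $3$-space, has only knotted edges in every embedding, and ceases to be embeddable when any one edge is contracted. We give a short proof of their theorem. Our example is a torus with two discs attached. It has one vertex, $13$ edges and $14$ faces.
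\end{abstract}

\section{Introduction}

How quickly can one tell whether a triangulated $3$-manifold is the $3$-sphere? The first algorithms are due to Rubinstein \cite{Rub} and Thompson \cite{Tho}. Schleimer \cite{Sch} placed the problem in NP, and Zentner \cite{Zen} placed it in co-NP under the generalised Riemann Hypothesis. The Polynomial Sphere Recognition Problem asks for an algorithm running in polynomial time.

\medskip

A closely related task is to decide whether a simply connected $2$-complex embeds in $3$-space. It is tempting to do this recursively, by contracting at each step an edge whose contraction preserves embeddability. Carmesin and Lichev \cite{CL} showed that there may be no such edge.

\begin{theorem}[Carmesin and Lichev]\label{main}
There exists a simply connected $2$-complex $C$ that embeds in $3$-space and satisfies the following for each of its edges $e$.
\begin{enumerate}
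\item In every embedding of $C$ in $3$-space, $e$ is a nontrivial knot.
\item The contraction $C/e$ has no embedding in $3$-space.
\end{enumerate}
\end{theorem}

The proof in \cite{CL} starts from a cubical grid of size at least $41\times20\times20$ and builds a spanning tree around two knotted paths. It then shows that the embedding is unique, using the theory of rotation systems, and finds a $K_{3,3}$ minor in the link graph of every $C/e$.

We give a new proof in which none of these steps is needed. Our complex consists of a torus and two discs, one on either side of it. The edges are drawn on the torus so that contracting any of them creates torsion in the homology of both sides. Torsion on one side prevents $C/e$ from embedding. Torsion on both sides makes the knot group of $e$ nonabelian, whatever the embedding of $C$.

\medskip

From \cite{CL} we keep the idea of contracting a spanning tree whose fundamental cycles are all knotted, but we use none of the results of that paper. The topological arguments are classical. Section~\ref{sec:knot} adapts the usual computation of the group of a torus knot \cite[Example 1.24]{Hat}, and the torsion obstruction of Section~\ref{sec:contract} is the one that also rules out the $q$-folded cross caps of \cite{Car}. Knotted loops have been studied in one-vertex triangulations of $\Sph$ as well. Burton and He \cite{BH} found by computer such triangulations with no unknotted edge. Lin and Spreer \cite{LS} realise any prescribed torus knot as an edge, using the layered solid tori of Jaco and Rubinstein \cite{JR}. Their edges lie on a standard torus and have slopes that are Farey neighbours, a relation that appears here as equation~\eqref{farey}.

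\medskip

Section~\ref{sec:statement} reduces Theorem~\ref{main} to one theorem and two lemmas. These are proved in Sections~\ref{sec:construction}, \ref{sec:knot} and~\ref{sec:contract}, and Section~\ref{sec:conclusion} contains some closing remarks.

\section{Statement of the results}\label{sec:statement}

Following \cite{Car}, a \emph{$2$-complex} is a finite graph, possibly with loops and parallel edges, together with a set of closed trails, its \emph{faces}. In particular, no face uses an edge twice. We identify a $2$-complex with the space obtained by attaching a disc along each face. To \emph{contract} an edge, we identify its ends and remove it from the graph and from all faces. On the space, this shrinks the edge to a point. By \emph{$3$-space} we mean $\Sph$, and embeddings are piecewise linear, as in \cite{CL}. Homology has integer coefficients.

We use the theorems of van Kampen and Mayer--Vietoris, the universal coefficient theorem, and the following two textbook facts.
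\begin{itemize}
\item \emph{Alexander duality} \cite[Section 3.3]{Hat}. If $Y$ is a nonempty compact polyhedron properly contained in $\Sph$, then $\tilde H^i(Y)\cong\tilde H_{2-i}(\Sph\setminus Y)$.
\item A regular neighbourhood of an arc in a closed piecewise linear manifold is a ball \cite[Chapter~3]{RS}.
\end{itemize}

\begin{definition}
A \emph{capped torus} is a $2$-complex $C=S\cup D_\mu\cup D_\lambda$, where $S$ is a subcomplex homeomorphic to the torus, and $D_\mu$ and $D_\lambda$ are two further faces whose boundaries represent a basis $\mu,\lambda$ of $H_1(S)$. A loop of $C$ is \emph{winding} if its class in $H_1(S)$ is $r\mu+s\lambda$ with $|r|\ge2$ and $|s|\ge2$.
\end{definition}

\begin{theorem}\label{construction}
There is a capped torus with one vertex, $13$ edges and $14$ faces that embeds in $3$-space and all of whose edges are winding loops.
\end{theorem}

\begin{lemma}\label{knot}
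A winding loop of a capped torus $C$ is a nontrivial knot in every embedding of $C$ in $3$-space.
\end{lemma}

\begin{lemma}\label{contract}
If $e$ is a winding loop of a capped torus $C$, then $C/e$ does not embed in $3$-space.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main} assuming Theorem~\ref{construction} and Lemmas~\ref{knot} and~\ref{contract}]
Take the complex $C$ of Theorem~\ref{construction}. It is simply connected, since its two caps kill a basis of $\pi_1(S)=H_1(S)$. The two lemmas apply to each of its edges.
\end{proof}

\section{Proof of Theorem~\ref{construction}}\label{sec:construction}

Let $Q$ be a square, identify $\partial Q$ with $\R/\Z$, and view $\Sph$ as $\partial(Q\times Q)$. It contains the torus $T=\partial Q\times\partial Q=\R^2/\Z^2$ and the two discs $Q\times\{0\}$ and $\{0\}\times Q$. These discs meet $T$ exactly in their boundaries, the coordinate circles $m$ and $\ell$, and they meet each other only at the origin. Let $C'\subset\Sph$ be the union of $T$ and the two discs.

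Put $h(x,y)=7x-5y$. The lines on which $h$ is an integer are the translates of the line $h=0$ by vectors of $\Z^2$. So they all project to one simple closed curve $K$ on $T$, of class $5[m]+7[\ell]$. We regard $G=m\cup\ell\cup K$ as a graph whose vertices are the $11$ points $(i/7,0)$ and $(0,j/5)$ at which $K$ meets $m\cup\ell$. It has $7$ edges on $m$, $5$ edges on $\ell$ and $11$ edges on $K$. See Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4.6]
\begin{scope}
\clip (0,0) rectangle (1,1);
\foreach \n in {-4,-3,-2,-1,1,2,3,4,5,6}
  \draw[very thick] ({\n/7},0) -- ({(\n+5)/7},1);
\draw[very thick,dashed] (0,0) -- ({5/7},1);
\end{scope}
\draw (0,0) rectangle (1,1);
\foreach \i in {0,...,7}
  {\fill ({\i/7},0) circle (0.014); \fill ({\i/7},1) circle (0.014);}
\foreach \j in {1,...,4}
  {\fill (0,{\j/5}) circle (0.014); \fill (1,{\j/5}) circle (0.014);}
\node at (0.5,-0.07) {$m$};
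\node at (-0.07,0.5) {$\ell$};
\end{tikzpicture}
\caption{The graph $G$ on the torus, with opposite sides of the square identified. The slanted edges form the cycle $K$. Omitting the dashed one leaves a spanning path $P$.}
\label{fig}
\end{figure}

\begin{observation}
The space $C'$ is a $2$-complex with $1$-skeleton $G$ and $14$ faces, each bounded by a cycle.
\end{observation}

\begin{proof}
The lines $h\in\Z$ cut $[0,1]^2$ into $12$ convex polygons, on each of which $h$ varies by $1$. At two distinct points of $[0,1]^2$ with the same image in $T$, the values of $h$ differ by $2$, $5$, $7$ or $12$. Hence each polygon embeds in $T$. The remaining two faces are the discs bounded by $m$ and $\ell$.
\end{proof}

The cycle $K$ passes through every vertex of $G$. Delete one edge of $K$ to obtain a spanning path $P$, and set
\[
C=C'/P,\qquad S=T/P.
\]
Then $C$ has one vertex, $13$ edges and $14$ faces. Its faces come from cycles, so they are closed trails.

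\begin{observation}
The $2$-complex $C$ embeds in $3$-space, and $S$ is a torus.
\end{observation}

\begin{proof}
This is the usual contraction of an arc within an embedding. Triangulate $\Sph$ so that the cells of $C'$ are subcomplexes and $P$ is a full subcomplex. Let $g$ be the simplexwise linear function that is $0$ at the vertices in $P$ and $1$ at all other vertices, and let $N=g^{-1}([0,\frac12])$. Then $N$ and $N\cap T$ are regular neighbourhoods of the arc $P$ in $\Sph$ and in $T$, so they are a ball and a disc.

A simplex on which $g$ is not constant is the join of its faces $g=0$ and $g=1$. Following the segments of these joins, we see that shrinking $P$ turns $N$ into the cone over $\partial N$, and turns $N\cap C'$ and $N\cap T$ into the subcones over their intersections with $\partial N$. The cone over a sphere is a ball, and the cone over a circle is a disc. Hence $\Sph/P$ is a $3$-sphere containing $C$ as a subpolyhedron, and $T/P$ is a torus.
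\end{proof}

\begin{proof}[Proof of Theorem~\ref{construction}]
As $P$ is contractible, the quotient map identifies $H_1(T)$ with $H_1(S)$. Thus $C$ is a capped torus with $\mu=[m]$ and $\lambda=[\ell]$. The class $r\mu+s\lambda$ of an edge $e$ of $C$ is the class of the unique cycle in $P\cup e$. It remains to show that $|r|,|s|\geq2$.

If $e$ is the edge deleted from $K$, then this cycle is $K$ and $(r,s)=\pm(5,7)$. Otherwise $e$ lies on $m$ or on $\ell$. Lift the cycle to a path in $\R^2$, from a point $z$ to $z+(r,s)$. The function $h$ is constant along the lifted edges of $P$ and changes by $\pm1$ along the lift of $e$. Therefore
\begin{equation}\label{farey}
7r-5s=\pm1.
\end{equation}
Modulo $5$ this reads $2r\equiv\pm1$, so $|r|\ge2$. Then $5|s|\ge7|r|-1\ge13$, so $|s|\ge2$ as well.
\end{proof}

\section{Proof of Lemma~\ref{knot}}\label{sec:knot}

Fix any embedding of the capped torus $C$ in $\Sph$. The torus $S$ cuts $\Sph$ into two compact connected $3$-manifolds $A$ and $B$ with common boundary $S$. The interior of $D_\mu$ is connected and disjoint from $S$, so we may choose the names so that $D_\mu\subset A$.

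\begin{observation}\label{sides}
The group $H_1(A)$ is infinite cyclic, generated by $\lambda$, and in it $\mu=0$. The group $H_1(B)$ is infinite cyclic, generated by $\mu$, and in it $\lambda=0$.
\end{observation}

\begin{proof}
By Mayer--Vietoris, the inclusions induce an isomorphism $H_1(S)\to H_1(A)\oplus H_1(B)$. The two summands have equal rank by Alexander duality, so both are infinite cyclic. As $D_\mu\subset A$, we have $\mu=0$ in $H_1(A)$, and hence $\lambda$ generates $H_1(A)$. In particular, $D_\lambda$ cannot lie in $A$. So it lies in $B$, and the same argument gives the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{knot}]
Let $e$ be a winding loop, of class $r\mu+s\lambda$. It is a simple closed curve on $S$ with nonzero class, so $S\setminus e$ is an open annulus whose core $c$ is parallel to $e$. The knot complement $\Sph\setminus e$ is obtained by gluing $A\setminus e$ to $B\setminus e$ along this annulus. Removing $e$ from the boundary of $A$ or of $B$ does not change its homotopy type. Van Kampen's theorem therefore shows that $\pi_1(\Sph\setminus e)$ is the free product of $\pi_1(A)$ and $\pi_1(B)$ with the two images of $c$ identified.

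By Observation~\ref{sides}, the class of $c$ is $s\lambda$ in $H_1(A)$ and $r\mu$ in $H_1(B)$. So the two surjections
\[
\pi_1(A)\to H_1(A)\to\Z/s\Z
\qquad\text{and}\qquad
\pi_1(B)\to H_1(B)\to\Z/r\Z
\]
both kill $c$, and together they define a surjection
\[
\pi_1(\Sph\setminus e)\longrightarrow(\Z/s\Z)*(\Z/r\Z).
\]
Since $|r|,|s|\ge2$, the group on the right is nonabelian. The complement of a trivial knot has fundamental group $\Z$, so $e$ is a nontrivial knot.
\end{proof}

\section{Proof of Lemma~\ref{contract}}\label{sec:contract}

\begin{proof}[Proof of Lemma~\ref{contract}]
Let $e$ have class $r\mu+s\lambda$, and consider the subcomplex $Y=(S\cup D_\mu)/e$ of $C/e$. Attaching $D_\mu$ to $S$ kills $\mu$, and contracting the loop $e$ kills its class. Hence
\[
H_1(Y)=H_1(S)/\langle\mu,\;r\mu+s\lambda\rangle\cong\Z/s\Z.
\]
As $|s|\ge2$, the universal coefficient theorem shows that $H^2(Y)$ has nonzero torsion. If $Y$ embedded in $\Sph$, then $H^2(Y)\cong\tilde H_0(\Sph\setminus Y)$ would be free abelian. So $Y$ does not embed, and neither does $C/e$.
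\end{proof}

\begin{remark}
As with the example in \cite{CL}, the complex $C/e$ embeds in no $3$-manifold at all. It is simply connected, so an embedding would lift to the universal cover $M$, which is orientable and may be assumed to have no boundary. Duality in $M$ \cite[Section VI.8]{Bre} gives $H^2(Y)\cong H_1(M,M\setminus Y)$. Since $H_1(M)=0$, this group injects into the free abelian group $H_0(M\setminus Y)$, and we reach the same contradiction.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have proved Theorem~\ref{main} with a complex that has $13$ edges. The construction also gives infinitely many examples: Section~\ref{sec:construction} goes through with $h(x,y)=qx-5y$ for any $q\ge7$ with $q\equiv2\pmod5$, and produces a complex with $q+6$ edges.

The complex of Carmesin and Lichev has two further features, which are not part of Theorem~\ref{main} and which we do not claim for ours. Its embedding is unique up to homeomorphism, and the link graph of each of its contractions is nonplanar. We end with two questions about size.

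\begin{question}
What is the least positive number of edges of a $2$-complex as in Theorem~\ref{main}?
\end{question}

\begin{question}
How does the answer change if the link graph of every contraction $C/e$ is required to be nonplanar?
\end{question}

\end{document}
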